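# THE MEDIAN OF RANDOMLY REARRANGED GENOMES

Claude

*Autonomous unpublished manuscript*

Let $k$ genomes with $n$ genes descend from a common ancestor, for a time $cn/2$, by independent random transpositions, reversals or double-cut-and-join moves. A median is a genome that minimizes the sum of its distances to the descendants. Jamshidpey and Sankoff showed that this minimum is asymptotically the true number of moves when $c<1/2$, and left open the time at which it stops being so. We find the limit of the median value for every $k$ and all branch lengths. The critical value is $c=0.9642\ldots$ for three genomes and $c=1$ for four or more. Below it, every median is within a bounded distance of the ancestor. Above it, every median is at a distance of order $n$, and for three genomes this distance jumps. The proof extends a graph used by Berestycki to measure the distance between two random permutations. The role of the giant component is taken over by a violation of Hall's marriage condition.

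**1. Introduction.** Let $\mathcal M_n$ be the set of perfect matchings of $2n$ points. The union of two matchings $\rho,\sigma$ is a collection of alternating cycles, a common edge counting as a cycle. The *size* of such a cycle is its number of $\sigma$-edges. Write $\operatorname{cyc}(\rho,\sigma)$ for the number of cycles, and put
$$d(\rho,\sigma)=n-\operatorname{cyc}(\rho,\sigma).$$
A *switch* deletes two edges of $\sigma$ and joins their four ends in one of the two other ways. If the edges lie on different cycles, both switches merge these cycles. If they lie on the same cycle, one switch splits it and the other keeps it in one piece. Hence $d(\rho,\sigma)$ is the least number of switches leading from $\sigma$ to $\rho$.

Three standard models of genome rearrangement are obtained by declaring some of the matchings to be *genomes*.

- *Transpositions.* Genomes are the matchings between two fixed sets of $n$ points, that is, permutations.
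- *Double-cut-and-join* (DCJ) with circular chromosomes [15]. Every matching is a genome.
- *Reversals.* Fix a matching $\gamma$, whose edges are the genes. Genomes are the $\sigma$ with $\operatorname{cyc}(\gamma,\sigma)=1$. These are signed circular orders of $n$ genes, or equivalently signed permutations of $n-1$ genes.

A *move* is a switch from one genome to another, and $\bar d$ is the distance measured in moves. In the first two models $\bar d=d$. For reversals $d\le\bar d\le4d$: the edges that two genomes do not share cut the circle into at most $2d$ strips, and two reversals put a strip in place.

The random walk picks, at rate 1, a uniform pair of distinct edges and performs a move on it. (For DCJ a fair coin chooses between the two moves; otherwise there is only one.) Fix $k\ge2$ and $c_1,\dots,c_k>0$. Start $k$ independent walks from a genome $I$, the *ancestor*, and let $X_i$ be the state of the $i$th walk at time $c_in/2$. The *median value* is
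$$M_n=\min_{\rho\text{ a genome}}\ \sum_{i=1}^k\bar d(\rho,X_i),$$
and a minimizer is a *median*. Medians are the parsimony estimates of the ancestor. Computing one is NP-hard for reversals and for DCJ, already when $k=3$ [7, 14]. Jamshidpey and Sankoff [12] (see also [13]) proved the following, which we state in our normalization.

THEOREM 0. *Let $k\ge3$ and $c_1=\dots=c_k=c$. If $c<1/2$, then $M_n/n\to kc/2$ in probability. This approximation fails when $c$ exceeds some constant, which is at least $1/2$.*

The value $1/2$ comes from the triangle inequality, which bounds $M_n$ below in terms of the distances $d(X_i,X_j)$. Berestycki and Durrett [4] showed that a transposition walk run for a time $cn/2$ is at distance about $u(c)n$ from its start, where
$$u(c)=\theta+\tfrac c2(1-\theta)^2$$
and $\theta=\theta(c)$ is the largest root of $\theta=1-e^{-c\theta}$. One has $u(c)=c/2$ for $c\le1$ and $u(c)<c/2$ afterwards. Two descendants are a time $cn$ apart, so their distance stops being linear at $c=1/2$. This is the loss of hyperbolicity at radius $n/4$ found by Berestycki [3].

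To our knowledge, the critical constant in Theorem 0 has not been determined for any $k\ge3$, nor has the median value beyond $c=1/2$. We determine both.

*Organization of the paper.* Sections 1.1 and 1.2 contain the main results, and Section 1.3 describes the random graph behind them. Sections 2–4 establish the limit of $M_n$, Section 5 computes the critical time, and Section 6 locates the medians. Each of these sections recalls its goal and outlines the argument before giving it in full. All statements apply to the three models. We write w.h.p. for "with probability tending to 1 as $n\to\infty$."

1.1. *The median value.* For $x\in[0,1]^k$ let
$$g(x)=\sum_{i=1}^k\Big(1-e^{-c_ix_i}+\frac{c_i}2(1-x_i)^2\Big)-\prod_{i=1}^k\big(1-e^{-c_ix_i}\big).$$

THEOREM 1. *As $n\to\infty$, $M_n/n\to\min_{[0,1]^k}g$ in probability.*

When all the $c_i$ equal $c$, call this limit $m_k(c)$. Define
$$\psi_k(s)=s-(1-e^{-s})+\frac{(1-e^{-s})^k}{k},\qquad c^*(k)=\inf_{s>0}\frac{s^2}{2\psi_k(s)}.$$

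THEOREM 2. *If $c\le c^*(k)$, then $m_k(c)=kc/2$. If $c>c^*(k)$, then $m_k(c)<ku(c)\le kc/2$. Moreover,*
$$c^*(2)=\tfrac12,\qquad c^*(3)=0.9642\ldots,\qquad c^*(k)=1\quad\text{for }k\ge4.$$

So parsimony gives the right number of moves up to about $0.482n$ moves per lineage with three genomes, and up to $n/2$ with four or more. Further genomes do not move the threshold.

REMARK. One move changes $M_n$ by at most 1, so Theorems 1 and 2 also hold if the $i$th walk makes exactly $\lfloor c_in/2\rfloor$ moves. As $c\to\infty$, $m_k(c)\to k-1$, the limiting score of an input genome. This agrees with the observation of Haghighi and Sankoff [10] that the medians of unrelated genomes tend to lie near the inputs.

1.2. *The position of the medians.* A correct median value does not imply that the medians are near $I$. For $k=2$, every point on a geodesic from $X_1$ to $X_2$ is a median. With three genomes or more, the situation is different. Let $R$ be the total number of moves made by the $k$ walks.

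THEOREM 3. *Let $k\ge3$ and $c_1=\dots=c_k=c$.*

1. *If $c<c^*(k)$, then $R-M_n$ and $\max\{\bar d(I,\rho):\rho\text{ a median}\}$ are tight as $n\to\infty$.*
2. *If $c>c^*(k)$, there is $\delta>0$ such that w.h.p. every median satisfies $\bar d(I,\rho)\ge\delta n$. For $k=3$, one $\delta$ works for all $c>c^*(3)$.*

We make no claim about the position of the medians at $c=c^*(k)$.

1.3. *The superposition graph.* Label the edges of $I$ by $[n]=\{1,\dots,n\}$. At each move, let the two new edges inherit the labels of the two old ones, by any fixed rule. Following [4], join two labels in a graph $G_i$ when the $i$th walk performs a move on them. The $G_i$ are independent Erdős–Rényi graphs with edge probability $1-e^{-c_i/(n-1)}$.

Let $P_i$ be the partition of $[n]$ into components of $G_i$. Its parts are the *blocks of color $i$*. Induction on the moves gives the following property, at all times.

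(1.1) For each block $B$ of $P_i$, the edges of $X_i$ with labels in $B$ cover the same points as the edges of $I$ with labels in $B$.

The idea that we take from [3, Section 8] is to superpose the cycle structures of independent permutations and to read distances from the resulting graph. With two permutations, distances from the origin add up until this graph has a giant component. Here we let $\Gamma$ be the bipartite graph that joins each label to the $k$ blocks containing it. For $U\subset[n]$ let $N(U)$ be the set of blocks, of all colors, that meet $U$. Put
$$\operatorname{def}\Gamma=\max_{U\subset[n]}\big(|U|-|N(U)|\big).$$
By Hall's theorem, $\operatorname{def}\Gamma=0$ exactly when the labels can be assigned to distinct blocks containing them.

Let $A_i:\mathbb R^n\to\mathbb R^{P_i}$ sum the coordinates over each block of color $i$. Let $A=(A_1,\dots,A_k)$ and $\operatorname{nul}A=\dim\ker A$. Finally, put
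$$F(\rho)=\sum_id(\rho,X_i),\qquad F_0=\sum_i(n-|P_i|).$$
By (1.1), $F(I)\le F_0$.

THEOREM 4. *For every $\varepsilon>0$, w.h.p.*
$$F_0-\operatorname{nul}A-\varepsilon n\ \le\ M_n\ \le\ F_0-\operatorname{def}\Gamma+\varepsilon n.$$

THEOREM 5. *In probability, $F_0/n\to\sum_iu(c_i)$, and both $(\operatorname{nul}A)/n$ and $(\operatorname{def}\Gamma)/n$ converge to $\sum_iu(c_i)-\min g$.*

Theorem 1 follows at once from these two results. The main new step is the lower bound in Theorem 4. A union bound over all matchings was used by Gurau, Joos and Sudakov [9] for independent uniform inputs, where there is no ancestor to compete with. Theorem 5 is a multitype relative of known formulas for ranks and matching numbers of sparse random graphs [5, 6, 8]. We prove it in full, by the recursive method of Bordenave, Lelarge and Salez [5, 6].

**2. A lower bound for all matchings.** For a partition $P$ of $[n]$, let $V(P)$ be the space of vectors in $\mathbb R^n$ with sum zero on each part. Then
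$$\dim V(P)=n-|P|,\qquad V(P)+V(P')=V(P\vee P'),\qquad\ker A_i=V(P_i),$$
where $P\vee P'$ is the finest common coarsening. For $\rho\in\mathcal M_n$, let $P_\rho$ group the labels according to the alternating cycles of $(\rho,I)$, and put $V_\rho=V(P_\rho)$. Thus
$$\dim V_\rho=d(I,\rho),\qquad\dim A_iV_\rho=|P_i|-|P_\rho\vee P_i|.\tag{2.1}$$
Write $r(\rho)=\sum_i\dim A_iV_\rho$. We prove the following stronger form of the lower bound in Theorem 4.

PROPOSITION 1. *For every $\varepsilon>0$, w.h.p. all $\rho\in\mathcal M_n$ satisfy*
$$F(\rho)\ge F_0+r(\rho)-d(I,\rho)-\varepsilon n.$$

Indeed, $r(\rho)\ge\dim AV_\rho\ge d(I,\rho)-\operatorname{nul}A$, and $\bar d\ge d$. Taking $\rho=I$ also shows that $F(I)=F_0-o(n)$ in probability.

*Sketch of the proof.* Each part of $P_\rho\vee P_i$ supplies one alternating cycle of $(\rho,X_i)$ for free. Every further short cycle requires a move that has probability $O(1/n)$. There are only about $n^D$ matchings at distance $D$ from $I$, as in the volume estimate of [3, Theorem 2]. So none of them can have many more than $D$ further cycles.

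LEMMA 1. $\sum_{\rho\in\mathcal M_n}n^{-d(I,\rho)}\le3^n$.

PROOF. Build $\rho$ one edge at a time by following its alternating cycles with $I$. When $2j+2$ points are unmatched, the current endpoint has one partner that closes the cycle and $2j$ that do not. The sum therefore equals $\prod_{j=0}^{n-1}(1+2j/n)$. □

PROOF OF PROPOSITION 1. Fix $\rho$ and an integer $L$. Call a move of a walk $X$ *close* if its two edges lie on the same alternating cycle of $(\rho,X)$, fewer than $L$ positions apart among the $X$-edges of that cycle. Let $Z_{\rho,i}$ count the close moves of the $i$th walk. We claim that
$$\operatorname{cyc}(\rho,X_i)\le|P_\rho\vee P_i|+Z_{\rho,i}+n/L.\tag{2.2}$$

Let $\phi(a)=(1-a/L)_+$ and $h(a,b)=\phi(a)+\phi(b)-\phi(a+b)$. Since $\phi$ is convex and nonincreasing, $h$ is nonincreasing in each variable and takes values in $[0,1]$. It vanishes when $a,b\ge L$. Along the walk, consider
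$$\Psi=\sum_{C}\phi(|C|)-\sum_{B}\phi(|B|),$$
where $C$ runs over the current alternating cycles with $\rho$, and $B$ over the parts of the current partition $P_\rho\vee P_i$. Initially $\Psi=0$. By (1.1), the labels on any one cycle lie in a single part.

Suppose a move merges two cycles of sizes $a,b$. If it also merges two parts, their sizes are some $a'\ge a$ and $b'\ge b$, and $\Psi$ changes by $h(a',b')-h(a,b)\le0$. Otherwise $\Psi$ changes by $-h(a,b)\le0$.

A move within one cycle leaves the parts unchanged. If it splits the cycle into sizes $a,b$, it raises $\Psi$ by $h(a,b)$. This is at most 1, and is 0 unless the move is close.

Hence $\Psi\le Z_{\rho,i}$ at the end. As $1-a/L\le\phi(a)\le1$, (2.2) follows.

In any state, close moves occur at rate at most $2L/(n-1)$. So $Z_\rho=\sum_iZ_{\rho,i}$ is stochastically dominated by a Poisson variable whose mean $\Lambda\ge1$ does not depend on $n$ or $\rho$. For an integer $s\le2n$,
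$$P(Z_\rho\ge s)\le\Lambda^s/s!\le(e\Lambda^2)^nn^{-s}.$$
We may assume $\varepsilon<1$. Take $s=d(I,\rho)+\lceil\varepsilon n/2\rceil$ and sum over $\rho$. By Lemma 1,
$$P\big(Z_\rho\ge d(I,\rho)+\varepsilon n/2\text{ for some }\rho\big)\le(3e\Lambda^2)^nn^{-\varepsilon n/2}\to0.$$
Now choose $L>2k/\varepsilon$, sum (2.2) over $i$, and use (2.1). □

**3. Hall's condition and the upper bound.** In this section we prove the second half of Theorem 4: w.h.p.,
$$M_n\le F_0-\operatorname{def}\Gamma+\varepsilon n.$$

*Sketch of the proof.* Given a set $U$ of labels, keep the ancestor outside $U$ and copy $X_1$ inside $U$. This gains $|U|$ cycles and loses those of the blocks that meet $U$. For reversals we must also check that the result is almost a single chromosome and that $\bar d$ is close to $d$. Both facts hold because a sparse random graph has few short cycles.

PROOF OF THE UPPER BOUND. Let $U$ attain $\operatorname{def}\Gamma$. Take all the edges of $X_1$, together with the edges of $I$ whose labels are outside $U$. They form some cycles and $|U|$ paths. Let $\rho$ consist of those same edges of $I$, and of the $|U|$ pairs formed by the two ends of each path.

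By (1.1), every block of color $i$ that misses $U$ carries at least one alternating cycle of $(\rho,X_i)$. For $i=1$, the paths give $|U|$ more. Therefore
$$F(\rho)\le F_0+|N(U)|-|U|=F_0-\operatorname{def}\Gamma.\tag{3.1}$$
In the transposition model, the paths have an odd number of edges, so $\rho$ is a genome. This settles transpositions and DCJ.

For reversals we use the theorem of Hannenhalli and Pevzner [11], in the following form. For two genomes $\sigma,\tau$,
$$\bar d(\sigma,\tau)\le d(\sigma,\tau)+H+1,$$
where $H$ is the number of *hurdles*. All the hurdles but at most one span pairwise disjoint arcs of the circle $\gamma\cup\sigma$. Each of these arcs contains all the $\sigma$-edges of some alternating cycle of $(\tau,\sigma)$ of size at least 2.

Give each point the label of the edge of $I$ that contains it. The *length* of a pair of points is the distance between their labels in $G=G_1\cup\dots\cup G_k$. During the $i$th walk, the label of the current edge containing a given point takes at most one step in $G_i$ whenever that edge is used. Each move involves four points, so the edges of $X_i$ have total length at most $4R$. The paths defining $\rho$ are disjoint, so the same bound holds for $\rho$.

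Fix $L$, and call a pair *long* if its length exceeds $L$. Each of $\rho,X_1,\dots,X_k$ has at most $4R/L$ long edges.

The genes form a deterministic cycle through the $n$ labels. Add it to $G$ to get a multigraph $G^+$. Call a gene *bad* if it lies on a cycle of $G^+$ of length at most $4L^2$. For large $n$, such a cycle uses $j\ge1$ edges of $G$, separated by $j$ possibly empty arcs of genes. There are $O(n^j)$ possibilities, each of probability $O(n^{-j})$. So the expected number of bad genes is bounded.

Consider a closed sequence of at most $4L$ steps between points, where each step is a gene or a pair that is not long. *If it uses some gene exactly once, that gene is bad.* Indeed, the sequence gives a closed walk in $G^+$, of length at most $4L^2$, that crosses this gene once.

It follows that each cycle of $\gamma\cup\rho$ has size greater than $L$, or contains a long edge or a bad gene. Thus w.h.p. there are at most $Cn/L$ such cycles, where $C$ does not depend on $L$. Merging them by switches gives a genome $\rho'$ with $d(\rho,\rho')\le Cn/L$ and with $O(n/L)$ long edges.

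Now consider the arcs spanned by the hurdles for $\sigma=X_i$ and $\tau=\rho'$. At most $n/L$ of them contain more than $L$ edges of $X_i$. In any other arc, pick two $X_i$-edges of the associated alternating cycle. Go from one to the other along the arc, and return along the alternating cycle. This takes at most $4L$ steps and uses some gene exactly once. So the arc contains a bad gene or a long edge, or its alternating cycle contains a long edge of $\rho'$.

The arcs are disjoint and their cycles are distinct, so $H=O(n/L)$ w.h.p. Hence $\sum_i\bar d(\rho',X_i)\le F(\rho)+O(n/L)$ w.h.p., with a constant independent of $L$. Take $L$ large and use (3.1). □

**4. Nullity and deficiency.** We now prove the following.

THEOREM 5. *In probability, $F_0/n\to\sum_iu(c_i)$, and both $(\operatorname{nul}A)/n$ and $(\operatorname{def}\Gamma)/n$ converge to $\sum_iu(c_i)-\min g$.*

*Sketch of the proof.* The columns of $A$ indexed by $U$ vanish outside the rows $N(U)$, so $\operatorname{def}\Gamma\le\operatorname{nul}A$. The nullity is the trace of the projection onto $\ker A$. We bound the diagonal entries of this projection by the solution of a recursion on a branching process. The set where that solution is positive violates Hall's condition by exactly the amount needed to match the bound.

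4.1. *A recursion on a branching process.* Let $T$ be the tree, with root $0$, in which each vertex has independent Poisson$(c_i)$ numbers of children along edges of color $i$, for $i\le k$. We use two standard facts [2, 16]. The colored graph $G$ converges locally to $T$: for any bounded function of the ball of a fixed radius, the average over $[n]$ converges in probability to the expectation at the root of $T$. Also, $T$ satisfies the mass transport principle.

The blocks of $T$ are its one-colored components. Let $a_i$ be the block of color $i$ containing the root. Its size $J_i\le\infty$ is the total progeny of a Poisson$(c_i)$ branching process. Given $a_i$, the trees attached to its vertices, the root included, are independent and identically distributed.

For use in Section 6, we also erase each block independently with probability $\delta\in[0,1)$, both in $G$ and in $T$. Local convergence still holds with these marks. Let $A^\delta$ be $A$ without the erased rows. A block of $T$ is *active* if it is finite and not erased. Put $p_i(j)=(1-\delta)P(J_i=j)$, and for $q\in[0,1]$,
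$$\beta_i(q)=1-\sum_{j\ge1}p_i(j)(1-q)^{j-1},\qquad\omega_i(q)=\sum_{j\ge1}\frac{p_i(j)}jP\big(\mathrm{Bin}(j,q)\ge2\big).$$
For $\mathbf q\in[0,1]^k$ let
$$\Phi^\delta(\mathbf q)=\prod_i\beta_i(q_i)-\sum_i\omega_i(q_i).$$
Call $\mathbf q$ a *fixed point* if $q_i=\prod_{l\ne i}\beta_l(q_l)$ for all $i$.

For $z\ge0$, a vertex $v$ and a block $a\ni v$, consider the recursion
$$Y_{v\to a}=\Big(1+\sum_{b\ni v,\ b\ne a}\frac1{z+S_{b\to v}}\Big)^{-1},\qquad S_{b\to v}=\sum_{w\in b\setminus\{v\}}Y_{w\to b}.\tag{4.1}$$
Here $b$ runs over active blocks, $1/0=\infty$ and $1/\infty=0$. Define $Y_v$ by the same formula with no block left out.

If we keep only a finite family of active blocks, (4.1) determines all the values. They decrease when the family grows, and they are continuous and nondecreasing in $z$. Let $Y(z)$ be their limit as the family exhausts the active blocks. It satisfies (4.1) by continuity. Exchanging two infima shows that $Y(z)\downarrow Y(0)$ as $z\downarrow0$.

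For an active block $a\ni v$ we have $1/Y_v=1/Y_{v\to a}+1/(z+S_{a\to v})$. Hence, whenever $Y_v>0$,
$$1-Y_v=\sum_{a\ni v}\frac{Y_v}{z+S_{a\to v}}=\sum_{a\ni v}\frac{Y_{v\to a}}{z+\sum_{w\in a}Y_{w\to a}},\tag{4.2}$$
the sums being over active blocks. Let $q_i^*=P(Y_{0\to a_i}(0)>0)$.

LEMMA 2. *The vector $\mathbf q^*$ is a fixed point, and $EY_0(0)=\Phi^\delta(\mathbf q^*)$. For every $\varepsilon>0$, w.h.p. $\operatorname{nul}A^\delta\le(\Phi^\delta(\mathbf q^*)+\varepsilon)n$.*

PROOF. Take $z=0$. Then $Y_{v\to a}>0$ exactly when every other active block $b\ni v$ contains some $w\ne v$ with $Y_{w\to b}>0$. So $\mathbf q^*$ is a fixed point, and $P(Y_0>0)=\prod_i\beta_i(q_i^*)$.

If $a_i$ is active, then $Y_0>0$ exactly when $Y_{0\to a_i}$ and at least one other $Y_{w\to a_i}$ are positive. Given an active $a_i$, the variables $Y_{w\to a_i}$, $w\in a_i$, are i.i.d. By (4.2) and symmetry,
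$$E[1-Y_0;\,Y_0>0]=\sum_i\omega_i(q_i^*).$$
This gives the formula for $EY_0$.

Let $y_v$ be the $v$th diagonal entry of the orthogonal projection onto $\ker A^\delta$. Then $\operatorname{nul}A^\delta=\sum_vy_v$, and
$$1/y_v=\min\{\|f\|^2:\ A^\delta f=0,\ f(v)=1\},$$
with $\min\varnothing=\infty$. Dropping rows can only increase $y_v$. Keep only the rows of blocks contained in the ball of radius $\ell-1$ around $v$.

Suppose the ball of radius $\ell$ is a tree. The minimum of $\sum_wf(w)^2/Y_{w\to b}$, subject to $\sum_wf(w)=-1$, is $1/S_{b\to v}$. By induction from the leaves, the relaxed value of $y_v$ is therefore the value of $Y_v$ for this finite family of blocks. Apply local convergence, and then let $\ell\to\infty$. □

For the rest of this section $\delta=0$, and we write $\Phi=\Phi^0$.

LEMMA 3. *For every $\varepsilon>0$, w.h.p. $\operatorname{def}\Gamma\ge(\Phi(\mathbf q^*)-\varepsilon)n$.*

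PROOF. In $T$, let $U^*=\{v:Y_v(0)>0\}$. A finite block $a$ meets $U^*$ exactly when at least two of the $Y_{w\to a}(0)$ are positive. Hence
$$P(0\in U^*)-\sum_iE\Big[\frac{\mathbf 1\{a_i\text{ meets }U^*\}}{|a_i|}\Big]=\Phi(\mathbf q^*).\tag{4.3}$$
Given $\eta>0$, there is a rule, depending on a ball of fixed radius, that defines a set $U'$ with $P(0\in U'\triangle U^*)\le\eta$. By mass transport,
$$E\big[|a_i\cap(U'\triangle U^*)|/|a_i|;\ |a_i|<\infty\big]\le\eta.$$
So replacing $U^*$ by $U'$ changes the left side of (4.3) by at most $(k+1)\eta$.

Apply the same rule in $G$ to get a set $U$. Then $|N(U)|$ is the sum, over labels $v$ and blocks $a\ni v$, of $\mathbf 1\{a\text{ meets }U\}/|a|$. Each term is a uniform limit of local functions, since blocks larger than $L$ contribute at most $1/L$. Thus $(|U|-|N(U)|)/n$ converges in probability to the left side of (4.3) with $U'$ in place of $U^*$. □

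LEMMA 4. *Every fixed point $\mathbf q$ satisfies $\Phi(\mathbf q)\le\Phi(\mathbf q^*)$.*

PROOF. Explore the active blocks of $T$ by generations from the root. Give each vertex $w$ of generation $\ell$ an independent Bernoulli$(q_i)$ mark $\zeta_{w\to b}$, where $i$ is the color of its parent block $b$. Propagate the marks towards the root by the following rule: $\zeta_{v\to a}=1$ if and only if every other active block $b\ni v$ contains some $w\ne v$ with $\zeta_{w\to b}=1$.

Since $\mathbf q$ is a fixed point, the joint laws of the explored blocks and their marks are consistent in $\ell$. Kolmogorov's theorem extends them to all generations; this is the recursive tree process of [1]. Define $\zeta_{0\to a_i}$ by the same rule. Given an active $a_i$, the pairs $(Y_{w\to a_i}(z),\zeta_{w\to a_i})$, $w\in a_i$, are then i.i.d.

Let $\mathcal E$ be the event that every active $a_i$ contains some $w\ne0$ with $\zeta_{w\to a_i}=1$. Its probability is $\prod_i\beta_i(q_i)$. On $\mathcal E$, each active $a_i$ receives at least two marks equal to 1, one of them from the root. For $z>0$ we have $Y_0(z)>0$, so (4.2) and symmetry give
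$$P(\mathcal E)-EY_0(z)\le E[1-Y_0(z);\,\mathcal E]\le\sum_i\omega_i(q_i).$$
Let $z\downarrow0$ and use Lemma 2. □

4.2. *Evaluation of the limit.* Fix a color and drop its index. For $q\in[0,1]$ define $x=x(q)$ by
$$1-x=E[(1-q)^J;\,J<\infty].$$
By the branching property, $x$ is the largest root in $[0,1]$ of
$$1-x=(1-q)e^{-cx},\tag{4.4}$$
and $\beta(q)=1-e^{-cx}$. Note that $x(0)=\theta(c)$ and $x(q)\ge q$.

Put $\alpha=1-q$, $y=1-x$ and $K(\alpha)=E[\alpha^J/J;\,J<\infty]$. For $\alpha<1$ we have $K'(\alpha)=e^{-cx}$ and $\alpha=ye^{c(1-y)}$. So $dK=(1-cy)\,dy$, and $K(\alpha)=y-cy^2/2$. In particular $E[1/J]=K(1)=1-u(c)$, and local convergence gives $|P_i|/n\to1-u(c_i)$. Also,
$$\omega(q)=K(1)-K(1-q)-qe^{-cx}=1-u(c)-e^{-cx}+\tfrac c2(1-x)^2.$$
Therefore, for every $\mathbf q$,
$$\Phi(\mathbf q)=\sum_iu(c_i)-g\big(x_1(q_1),\dots,x_k(q_k)\big).\tag{4.5}$$

PROOF OF THEOREM 5. We have just found the limit of $F_0/n$. By Lemmas 2 and 3 and the inequality $\operatorname{def}\Gamma\le\operatorname{nul}A$, the other two ratios tend to $\Phi(\mathbf q^*)$. In view of Lemma 4 and (4.5), it remains to show that a minimizer $x$ of $g$ comes from a fixed point.

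Put $q_i=\prod_{l\ne i}(1-e^{-c_lx_l})<1$. Then
$$\partial_ig=c_i\big[(1-q_i)e^{-c_ix_i}-(1-x_i)\big].$$
As a function of $x_i$ alone, this is strictly convex, nonpositive at 0 and positive at 1. So $g$ has a unique minimum in that coordinate, at the largest root of (4.4). Hence $x_i=x_i(q_i)$ and $\beta_i(q_i)=1-e^{-c_ix_i}$ for every $i$, which says that $\mathbf q$ is a fixed point. □

This also completes the proof of Theorem 1.

**5. The critical time.** From now on all the $c_i$ equal $c$.

THEOREM 2. *If $c\le c^*(k)$, then $m_k(c)=kc/2$. If $c>c^*(k)$, then $m_k(c)<ku(c)\le kc/2$. Moreover, $c^*(2)=1/2$, $c^*(3)=0.9642\ldots$ and $c^*(k)=1$ for $k\ge4$.*

*Sketch of the proof.* The minimum of $g$ is attained on the diagonal, and its value at $x=0$ is $kc/2$. We ask when some other point of the diagonal does better.

PROOF OF THEOREM 2. The inequality $\prod_it_i\le k^{-1}\sum_it_i^k$, for $t_i\ge0$, shows that $g(x)\ge k^{-1}\sum_ig(x_i,\dots,x_i)$. So we may restrict $g$ to the diagonal. There, with $s=cx$,
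$$g(x,\dots,x)=\frac{kc}2+k\Big(\frac{s^2}{2c}-\psi_k(s)\Big).\tag{5.1}$$
This expression increases for $x\ge1$, so we may minimize over all $s\ge0$. It follows that $m_k(c)=kc/2$ if and only if $c\le c^*(k)$.

If $c^*(k)<c\le1$, this gives $m_k(c)<kc/2=ku(c)$. If $c>1$, the choice $x=\theta(c)>0$ gives
$$m_k(c)\le ku(c)-\theta(c)^k.\tag{5.2}$$

It remains to evaluate $c^*(k)$. Write $t=1-e^{-s}$, so that $s\ge t+t^2/2$ and $\psi_k'(s)=t+t^{k-1}(1-t)$.

For $k=2$, $\psi_2'=1-e^{-2s}\le2s$ and $\psi_2\sim s^2$ at 0. So $c^*(2)=1/2$.

For $k\ge4$, $\psi_k'\le t+t^2/4\le s$ and $\psi_k\sim s^2/2$ at 0. So $c^*(k)=1$.

For $k=3$, $\psi_3=s^2/2+s^3/6+O(s^4)$, so $c^*(3)<1$. The derivative of $\psi_3/s^2$ has the sign of $\chi=s\psi_3'-2\psi_3$. We have $\chi(0)=\chi'(0)=0$ and $\chi''=s\psi_3'''$. Since $\psi_3''=(1-t)^2(1+3t)$ first increases and then decreases, $\chi$ changes sign at most once. So $\psi_3/s^2$ has a single maximum. Numerically it is at $s\approx0.251$, and $c^*(3)\approx0.96425$. □

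**6. Distance from the medians to the ancestor.** Here $k\ge3$.

THEOREM 3. *If $c<c^*(k)$, then $R-M_n$ and the largest distance from $I$ to a median are tight. If $c>c^*(k)$, then w.h.p. all medians are at distance at least $\delta n$ from $I$, where $\delta>0$ can be taken independent of $c$ when $k=3$.*

*Sketch of the proof.* Near $I$, the relevant part of $\Gamma$ is almost a forest. A step away from $I$ can then bring us closer to only one descendant, so it raises $F$ by about $k-2$. Far from $I$ we need some slack in Proposition 1. We get it by erasing a fraction $\delta$ of the rows of $A$. This lowers $r(\rho)$ by a proportion of order $\delta^2$, but creates a nullity of only $O(\delta^3n)$.

6.1. *Matchings near the ancestor.* We begin with a form of Euler's inequality.

LEMMA 5. *For all $\rho,\sigma\in\mathcal M_n$,*
$$d(\rho,\sigma)\ge d(I,\rho)+d(I,\sigma)-2\dim(V_\rho\cap V_\sigma).$$

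PROOF. The three matchings $I,\rho,\sigma$ form a graph with $2n$ vertices and $3n$ edges. Gluing a disc into every alternating cycle gives a closed surface with $n-\dim(V_\rho+V_\sigma)$ components. Its Euler characteristic is $2n-d(I,\rho)-d(I,\sigma)-d(\rho,\sigma)$, and each component contributes at most 2. □

For a set $K$ of labels, put $e(K)=k|K|-|N(K)|$.

LEMMA 6. *For each $c_0<1$ there is $\varepsilon_0>0$ such that, if $c\le c_0$, then w.h.p. $e(K)\le\frac{17}{16}|K|$ for all $K$ with $|K|\le2\varepsilon_0n$.*

PROOF. Block sizes are dominated by the total progeny of a subcritical branching process, which has an exponential tail. By local convergence and uniform integrability, there are $\lambda\in(0,1)$ and $C\ge1$, depending only on $c_0$, such that w.h.p.
$$\sum_{B\in P_i}(1+\lambda)^{|B|}\le Cn\qquad\text{for every }i.$$
Condition on block sizes satisfying this bound. The $P_i$ remain independent and exchangeable.

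The number of $j$-element sets that meet exactly $m$ blocks of $P_i$ is at most $\lambda^{-j}(Cn)^m/m!$. Since $\binom nj\ge(n/j)^j$ and $j^m/m!\le e^j$, a given $j$-element set does so with probability at most $(Ce/\lambda)^j(j/n)^{j-m}$.

Multiply over the colors, and sum over the values of $m$ and over the sets. The expected number of $j$-element sets with $e(K)>17j/16$ is at most $\big(C'(j/n)^{1/16}\big)^j$, where $C'$ depends only on $c_0$ and $k$. If $C'(2\varepsilon_0)^{1/16}\le1/2$, the sum over $1\le j\le2\varepsilon_0n$ tends to 0. □

LEMMA 7. *With $c$ and $\varepsilon_0$ as in Lemma 6, there is a random variable $Z$ of bounded expectation such that, w.h.p., all $\rho$ with $d(I,\rho)\le\varepsilon_0n$ satisfy*
$$F(\rho)\ge F(I)+\tfrac12d(I,\rho)-2Z.$$

PROOF. Let $D=d(I,\rho)$, and let $U$ be the union of the parts of $P_\rho$ that are not singletons. Then $|U|\le2D$. Let $W_i$ be the space of vectors of $V(P_i)$ supported in $U$, and put
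$$\xi=\sum_i\dim W_i-\dim\sum_iW_i.$$
By (1.1), $V_{X_i}\subset V(P_i)$, so $V_\rho\cap V_{X_i}\subset W_i$. The addition map $\bigoplus_i(V_\rho\cap V_{X_i})\to V_\rho$ therefore has a kernel of dimension at most $\xi$. So its domain has dimension at most $D+\xi$, and Lemma 5 gives
$$F(\rho)-F(I)\ge kD-2(D+\xi)\ge D-2\xi.\tag{6.1}$$

Now $\xi$ is the cycle rank of the subgraph of $\Gamma$ spanned by $U$ and $N(U)$. Explicitly,
$$\xi=\sum_K\big(e(K)-|K|+1\big),$$
where $K$ runs over the label sets of the components of that subgraph. By Lemma 6, a component with $|K|\ge16$ contributes at most $|K|/8$. A smaller one contributes at most 1, and contributes 0 unless it contains a cycle.

Let $Z$ be the number of cycles of $\Gamma$ through fewer than 16 labels. Then $\xi\le D/4+Z$, and (6.1) gives the stated inequality.

Finally, two given labels share a block with probability $O(1/n)$. A cycle of $\Gamma$ through $j$ given labels requires $j$ such connections on disjoint sets of edges. By the van den Berg–Kesten inequality it has probability $O(n^{-j})$, so $EZ=O(1)$. □

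6.2. *Matchings far from the ancestor.*

LEMMA 8. *If $c<c^*(k)$ and $\varepsilon_0>0$, there is $\eta>0$ such that, w.h.p., all $\rho$ with $d(I,\rho)\ge\varepsilon_0n$ satisfy $F(\rho)\ge F(I)+\eta n$.*

PROOF. We first bound $\operatorname{nul}A^\delta$. By symmetry, the vector $\mathbf q^*$ of Lemma 2 has equal coordinates, so we regard $\Phi^\delta$ as a function of one variable $q$. Since $c<c^*(k)\le1$ and $x(q)\ge q$, (4.5) and (5.1) give
$$\Phi^0(q)\le-\frac k2\Big(\frac1c-\frac1{c^*(k)}\Big)c^2q^2.$$
Let $\beta,\omega$ denote the functions for $\delta=0$. We have $EJ<\infty$, $\beta(q)\le qEJ$ and $\omega(q)\le q^2EJ$. Using $k\ge3$,
$$\Phi^\delta(q)\le(\beta(q)+\delta)^k-k(1-\delta)\omega(q)\le\Phi^0(q)+C\delta(\delta^2+q^2).$$
So $\Phi^\delta\le C\delta^3$ when $\delta$ is small. Let $\nu$ be the expectation of $\operatorname{nul}A^\delta$ over the erasures, given the walks. Since $\operatorname{nul}A^\delta\le n$, Lemma 2 shows that $\nu\le2C\delta^3n$ w.h.p.

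Now fix the walks and any $\rho$, and let $D=d(I,\rho)$. Group the blocks of $P_i$ according to the part of $P_\rho\vee P_i$ that contains them. The space $A_iV_\rho$ consists of vectors with sum zero on each group. By (2.1) it contains all of them, so a group of $m$ blocks contributes dimension $m-1$.

Erasing $j$ blocks of this group lowers its contribution by $(j-1)_+$. Split the group into $\lfloor m/2\rfloor$ disjoint pairs. The loss is at least the number of pairs that are fully erased, so its expectation is at least $\delta^2(m-1)/2$.

For every outcome of the erasures, $D\le\operatorname{nul}A^\delta+\sum_i\dim A_i^\delta V_\rho$. Averaging gives
$$D\le\nu+(1-\delta^2/2)\,r(\rho),\qquad\text{and hence}\qquad r(\rho)-D\ge\tfrac12\delta^2D-2\nu.$$
Choose $\delta$ so small that $4C\delta^3\le\delta^2\varepsilon_0/4$. Then w.h.p. $r(\rho)-D\ge\delta^2\varepsilon_0n/4$ for all $\rho$ with $D\ge\varepsilon_0n$. Proposition 1 and the inequality $F_0\ge F(I)$ finish the proof. □

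6.3. *Conclusion.*

PROOF OF THEOREM 3. Suppose first that $c<c^*(k)$, so that $c<1$. Let $Z'$ count the moves whose two labels are already in the same component of the graph built so far by that walk. At any time this happens at rate $O(1/n)$ on average, so $EZ'=O(1)$. By (1.1), every other move increases the $d$-distance from $I$ by 1. Hence $F(I)\ge R-2Z'$, and every median $\rho$ satisfies
$$F(\rho)\le M_n\le R\le F(I)+2Z'.$$
Take $\varepsilon_0$ from Lemma 6. By Lemma 8, w.h.p. every median has $d(I,\rho)<\varepsilon_0n$. Lemma 7 then gives
$$d(I,\rho)\le4(Z+Z')\qquad\text{and}\qquad R-2(Z+Z')\le M_n\le R.$$
Since $\bar d\le4d$, part 1 follows.

Now let $c>c^*(k)$, and put $\Delta(c)=ku(c)-m_k(c)$, which is positive by Theorem 2. We know that $F(I)/n\to ku(c)$, and every median satisfies $F(\rho)\le M_n$. So w.h.p. every median has
$$F(I)-F(\rho)\ge\Delta(c)n/2.\tag{6.2}$$
As $F$ is $k$-Lipschitz for $d$, this gives $\bar d(I,\rho)\ge d(I,\rho)\ge\Delta(c)n/(2k)$.

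Finally, let $k=3$, and fix $c_0\in(c^*(3),1)$. For $c^*(3)<c\le c_0$, (6.2) and Lemma 7 force $d(I,\rho)>\varepsilon_0n$ w.h.p., where $\varepsilon_0$ depends only on $c_0$. On $[c_0,\infty)$ the function $\Delta$ is continuous and positive, and by (5.2) it is at least $\theta(c)^3$, which tends to 1. It is therefore bounded away from 0 there. So one $\delta$ works for all $c>c^*(3)$. □
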